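\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\renewcommand{\theenumi}{\Roman{enumi}}

\begin{document}

\title{Can an adaptive design beat the optimal allocation when treatments are compared with a threshold?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of deciding, on the basis of $n$ subjects, which of $K$ treatments have a mean response above a given threshold. This is the fixed-budget thresholding bandit problem. The fixed allocation whose error probability decays at the fastest exponential rate depends on the unknown means, and it has been an open question whether one adaptive design can attain that rate for all values of the means. For normal responses with known variances we prove that it can. A simple design with no tuning parameters has a \emph{strictly larger} rate than the optimal fixed allocation at every parameter value. For $K\ge3$ it does at least as well as an experimenter who knows the means and is excused from classifying the easiest treatment. Earlier guarantees lose a constant factor in the rate. We also show that no design exceeds the optimal fixed allocation everywhere by a constant factor, and that no consistent design is uniformly best. For binary responses and threshold $\tau$ the answer is negative: the smallest possible worst-case loss in the rate is a factor of exactly $1+(K-1)\max(\tau,1-\tau)$, and we give a design that attains it. For selecting the best of $K$ binary treatments the corresponding factor is shown to lie between $K-1$ and $K$, where only a logarithmic lower bound was known.
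\end{abstract}

\vspace{0.3cm}\noindent KEYWORDS: adaptive design, Bahadur allocation, feasibility determination, fixed budget, large deviations, static oracle, thresholding bandit.

\section{Introduction}

We study the allocation of subjects to several treatments when each treatment is to be classified as better or worse than a known standard. The problem arises in the screening of doses and compounds, in simulation, where it is called feasibility determination, and in machine learning, where it is called the thresholding bandit problem. Treatments that are close to the standard need more subjects than others, but the experimenter does not know which they are. Our aim is to find exactly how much this ignorance costs.

Let $K\ge2$ treatments have means $\mu=(\mu_1,\ldots,\mu_K)$, all different from a threshold $\tau$. The successive responses $Y_{i,1},Y_{i,2},\ldots$ to treatment $i$ are i.i.d., and different treatments are independent. A \textit{design} specifies, for each sample size $n$, how to assign $n$ subjects one at a time, using the previous responses and possibly an independent randomization, and how to declare at the end whether each mean is above or below $\tau$. An \textit{error} occurs if at least one declaration is wrong. Let $N_i$ be the final number of subjects on treatment $i$, and put
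\[
S_i(k)=\sum_{l=1}^k (Y_{i,l}-\tau),\qquad \Delta_i=|\mu_i-\tau|,\qquad \Delta_{\min}=\min_i\Delta_i,\qquad H=\sum_{i=1}^K\Delta_i^{-2}.
\]
Unless stated otherwise, the designs we construct declare $\mu_i>\tau$ if and only if $S_i(N_i)>0$. The upper bounds on performance allow any rule for the declarations.

We follow the approach of \citet{Azriel} to two-treatment trials. They observed that for fixed parameters the error probability lies in a tail where the normal approximation is unreliable, and that allocations should be compared by their large deviations rates. Accordingly, the \textit{rate} of a design is
\[
\rho(\mu)=\liminf_{n\to\infty}-\frac1n\log P_\mu(\text{error}).
\]
If a fixed fraction $\nu_i$ of the subjects is given treatment $i$, then by Cram\'er's theorem the rate is $\min_i\nu_id_i$. Here $d_i=\Delta_i^2/2$ for normal responses with unit variance, and $d_i=d(\tau,\mu_i)$ for binary responses, where $d(\tau,p)=\tau\log\frac{\tau}{p}+(1-\tau)\log\frac{1-\tau}{1-p}$. The best fractions are proportional to $1/d_i$ \citep{Szechtman}. In the terminology of Azriel et al.\ they form the \textit{Bahadur allocation}, also known as the static oracle \citep{Glynn,Degenne}. Its rate is
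\[
\Gamma(\mu)=\Big(\sum_{i=1}^K 1/d_i\Big)^{-1},
\]
which equals $1/(2H)$ in the normal case. The \textit{price} of a design is $\sup_\mu\Gamma(\mu)/\rho(\mu)$; this is the maximal difficulty ratio of \citet{Degenne}. The balanced design has price $K$.

It is natural to estimate the Bahadur allocation during the trial and to follow the estimate. However, convergence of the fractions does not imply that the rate $\Gamma$ is attained, since errors occur on the rare paths on which the estimates are misleading. The rate may even be zero \citep{LiWan}. Whether any design attains $\Gamma$ everywhere was asked by \citet{Qin} for the problem of selecting the best treatment. There the answer is positive for two normal treatments, whose optimal allocation does not depend on the means \citep{Kaufmann}. It is negative for two binary treatments \citep{Degenne} and for three or more treatments in any one-parameter natural exponential family \citep{Goldberger}; see also \citet{Carpentier}.

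For the thresholding problem, \citet{Locatelli} introduced the APT design, which assigns the next subject to the treatment with the smallest value of $|S_i(k)|/\sqrt k$, $k$ being its current number of subjects. They proved that $\rho(\mu)\ge1/(64H)$, so that the price for normal responses is at most $32$. \citet{Ouhamma} sharpened the analysis of such index rules, but a constant factor remained. They also found a setting, with a different objective and with infinite divergences, in which adaptation beats every fixed allocation. \citet{Degenne} showed that the price is at least $1$ in a wide class of problems. He asked whether an adaptive design can have a better rate than the static oracle everywhere, and left open whether the thresholding problem has a complexity, that is, whether a class of designs containing the fixed allocations has a uniformly best member.

We settle the thresholding problem for normal and for binary responses. In the normal case the smallest price is exactly $1$, and it is attained by a design with $\rho(\mu)>\Gamma(\mu)$ for all $\mu$. A new design is needed for this, because the price of APT is at least $2$. In the binary case the smallest price is exactly $1+(K-1)\max(\tau,1-\tau)$.

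Section \ref{sec:normal} presents the design for normal responses, and Section \ref{sec:limits} gives bounds that hold for all designs. Some rates are tabulated in Section \ref{sec:numerical}. Binary responses are treated in Section \ref{sec:binary}, and Section \ref{sec:related} applies the same reasoning to the selection of the best treatment. Section \ref{sec:conclusion} concludes. The proofs are collected in the Appendix.

\section{Normal Responses}\label{sec:normal}

In this section the responses are normal with known variances. After dividing each $Y_{i,l}-\tau$ by its standard deviation we may assume that all the variances are $1$. In fact we use only the sub-Gaussian property
\begin{equation}\label{eq:subg}
E e^{t(Y_{i,1}-\mu_i)}\le e^{t^2/2}\qquad\text{for all real } t \text{ and all } i.
\end{equation}

Let $n>K$ and $m=n-K+1$. The \textit{bridge design} begins with one subject on each treatment. From then on, a treatment $i$ that has $k$ subjects is given the index
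\begin{equation}\label{eq:index}
\frac{|S_i(k)|}{\sqrt{k\,(1-k/m)}},
\end{equation}
and the next subject is assigned to a treatment with the smallest index, ties being broken by label. Before each assignment $k\le m-1$, so the index is finite. The denominator is the standard deviation of a random walk that is tied down at time $m$, which explains the name. If the variances are equal, their common value need not be known.

The performance of the design is expressed by
\[
H_*=H-\min_i\Delta_i^{-2},
\]
with one exception: if $K=2$ and $1/2<\Delta_1^2/\Delta_2^2<2$, we set
\[
H_*=\big(2\sqrt2\,\Delta_1\Delta_2-\Delta_1^2-\Delta_2^2\big)^{-1}.
\]
In all cases $0<H_*<H$; see Lemma \ref{lem:f} in the Appendix. We write $x_+=\max(x,0)$.

\begin{theorem}\label{thm:normal}
Assume \eqref{eq:subg}. The bridge design has the following properties.
\begin{enumerate}
\item For every $\mu$ and every $n>K$,
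\[
P_\mu(\mathrm{error})\le\exp\left\{1-\frac12\left(\sqrt{\frac{n-K+1}{H_*}}-\sqrt{8\log(3Kn^2)}\right)_+^2\right\}.
\]
\item $\rho(\mu)\ge1/(2H_*)$. In particular, for normal responses $\rho(\mu)>\Gamma(\mu)$ for every $\mu$.
\end{enumerate}
\end{theorem}

For $K\ge3$, the number $1/(2H_*)$ is the rate of the Bahadur allocation in the problem from which the treatment farthest from the threshold has been removed. Note also that part I does not require $n/H_*$ to grow with $K$ faster than a logarithm.

The theorem rests on a deterministic statement, according to which an error is possible only if the responses deviate substantially from their means. Let $Z_i(k)=\sum_{l=1}^k(Y_{i,l}-\mu_i)$, and define $b_i\ge0$ by
\begin{equation}\label{eq:b}
b_i^2=\max_{1\le u\le k\le n}\left\{\frac{Z_i(u)^2}{u}+\frac{[Z_i(k)-Z_i(u)]^2}{k-u}\right\},
\end{equation}
where the second term is $0$ if $k=u$.

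\begin{lemma}\label{lem:path}
If the bridge design makes an error, then for every $\beta\ge0$
\[
\Big\{\sum_{i=1}^K(b_i-\beta)_+^2\Big\}^{1/2}\ge\sqrt{m/H_*}-2\beta.
\]
\end{lemma}

As in the analysis of APT by \citet{Locatelli}, the proof compares all the indices with a common level. Two further ideas give the exact constant. First, the deviations of the different treatments are added in squares, rather than bounded one at a time. This is where the factor $1-k/m$ is used: if $\nu_i$ are the realized fractions, the common level enters through $\sum\nu_i(1-\nu_i)$, the deviations enter through $\sum\nu_i^2$, and the two sums add up to $\sum\nu_i$. Second, the misclassified treatment is examined at two times, as in \eqref{eq:b}, because its index may reach the common level and then fall back.

\begin{remark}\label{rem:apt}
The factor $1-k/m$ cannot be omitted. Without it we obtain APT, whose price for normal responses is at least $2$ for every $K\ge2$. This is proved in the Appendix.
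\end{remark}

\section{Limits of Adaptation}\label{sec:limits}

We now ask how much further one can go. A design is called \textit{consistent} if its error probability tends to zero for every $\mu$.

\begin{theorem}\label{thm:limits}
Let the responses be normal with unit variance.
\begin{enumerate}
\item Every design has price at least $1$. Hence the smallest price is exactly $1$, and it is attained by the bridge design.
\item Let $v=(K-1)^{-1/3}$. For every design there is a $\mu$, with $v\le\Delta_i\le1$ for all $i$, such that $\rho(\mu)\le(1+v)^3\,\Gamma(\mu)$.
\item For each $\mu$, the supremum of $\rho(\mu)$ over consistent designs is $\Delta_{\min}^2/2$. The same is true for designs whose rate is positive everywhere.
\item For every design there is a $\mu$, with $\Delta_i=1$ for all $i$, such that $\rho(\mu)\le 2K/(K+1)^2<1/2$.
\end{enumerate}
\end{theorem}

The inequality in part I is an instance of the lower bound of \citet{Degenne}, and we include its short proof. That proof uses parameters for which a single treatment accounts for nearly all of $H$. Part II shows that for large $K$ the constant in Theorem \ref{thm:normal} is sharp also without such parameters, since at the points considered there the Bahadur allocation gives no treatment a fraction larger than $v$. Part IV is proved by adapting the argument of \citet{Berlekamp} for the transmission of three messages over a channel with feedback.

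\begin{remark}
These results decide the question of a complexity for normal thresholding. By parts III and IV, for every $K\ge2$ there is no uniformly best consistent design. On the other hand, the class formed by all fixed allocations and the bridge design has a uniformly best member, whose rate is strictly above $\Gamma$ everywhere. Thus the bound $\sup_\mu\Gamma(\mu)/\rho(\mu)\ge1$ does not force a complexity to coincide with that of the static oracle, as it has been interpreted to do \citep{Degenne}. The supremum need not be attained.
\end{remark}

\begin{remark}
Let $K=2$, and suppose that one of $\Delta_1,\Delta_2$ is at least $\sqrt2$ times the other. Then $1/(2H_*)=\Delta_{\min}^2/2$, so by part III the bridge design has the best rate of all consistent designs. This is the rate that would be obtained by giving all $n$ subjects to the harder treatment and being told the answer for the other.
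\end{remark}

\section{Numerical Illustration}\label{sec:numerical}

Table \ref{tab:rates} compares the rates for several configurations of normal means. The entries are computed from the formulas above and are not simulations. The Bahadur allocation can be much better than the balanced one, and the bridge design secures all of this gain without knowing the means. Its additional gain is largest when there are few treatments with similar distances from the threshold. For two equally distant treatments the guaranteed rate is $\sqrt2-1=0.414$, compared with $0.25$ for the Bahadur allocation and with the upper bound $4/9=0.444$ of Theorem \ref{thm:limits}, part IV.

\begin{table}[ht]
\caption{\footnotesize Rates for normal responses with unit variance. The last column is the lower bound of Theorem \ref{thm:normal}.}\label{tab:rates}
\begin{center}
\begin{tabular}{lccc}
$(\Delta_1,\ldots,\Delta_K)$ & Balanced & Bahadur & Bridge\\
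\hline\hline
$(1,1)$ & 0.250 & 0.250 & 0.414\\
$(1,1.5)$ & 0.250 & 0.346 & 0.500\\
$(1,1,1)$ & 0.167 & 0.167 & 0.250\\
$(1,2,2)$ & 0.167 & 0.333 & 0.400\\
$(1,1,2,2)$ & 0.125 & 0.200 & 0.222\\
$(1,2,3,4,5)$ & 0.100 & 0.342 & 0.351\\
$(1,3,\ldots,3)$, $K=10$ & 0.050 & 0.250 & 0.265\\
\end{tabular}
\end{center}
\end{table}

\section{Binary Responses}\label{sec:binary}

Let the responses be binary, with success probabilities $p=(p_1,\ldots,p_K)\in(0,1)^K$, all different from $\tau\in(0,1)$. Define
\[
\bar\tau=\max(\tau,1-\tau),\qquad R=1+(K-1)\bar\tau,\qquad D=\min_i d(\tau,p_i).
\]
The \textit{sum design} assigns each subject to a treatment with the smallest current value of $|S_i|$, where $S_i(0)=0$ and ties are broken by label. It does not depend on $n$. The rule is a natural one, as it amounts to running $K$ sequential probability ratio tests with a common and growing boundary. Our contribution is its exact minimax property.

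\begin{theorem}\label{thm:binary}
\begin{enumerate}
\item For the sum design there is a constant $g=g(\tau,K,D)$ such that for all $n$
\[
P_p(\mathrm{error})\le 2Kn\,\exp(g-nD/R).
\]
Hence $\rho(p)\ge D/R>\Gamma(p)/R$ for every $p$.
\item Every design has price at least $R$.
\end{enumerate}
Consequently the smallest price is exactly $1+(K-1)\max(\tau,1-\tau)$.
\end{theorem}

The balanced design has rate $D/K$, so the sum design improves on it at every $p$ by a factor of at least $K/R>1$. By part II no design improves on it everywhere by a larger factor. For $\tau=1/2$ the factor is $2K/(K+1)$, and for thresholds near $0$ or $1$ it is close to $1$.

The constant $\bar\tau$ enters part I through a property of the Bahadur allocation for \emph{two} treatments. Let
\[
A(\theta)=\log\big\{\tau e^{(1-\tau)\theta}+(1-\tau)e^{-\tau\theta}\big\}
\]
be the log moment generating function of $Y-\tau$ when $Y$ has success probability $\tau$.

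\begin{lemma}\label{lem:balance}
If $\phi_+,\phi_->0$ and $A(\phi_+)=A(-\phi_-)$, then $\phi_+/(\phi_++\phi_-)$ lies between $\tau$ and $1/2$. In particular, $\max(\phi_+,\phi_-)\le\bar\tau(\phi_++\phi_-)$.
\end{lemma}

The ratio in the lemma is the optimal fraction $\nu^*$ of \citet{Azriel} for the two probabilities whose log odds differ from that of $\tau$ by $-\phi_-$ and $\phi_+$. They found numerically that $\nu^*$ tends to be near $1/2$. The lemma is a quantitative form of this finding, and it is exactly what the proof of Theorem \ref{thm:binary} requires.

\begin{remark}
Doubled binary responses satisfy \eqref{eq:subg}, so Theorem \ref{thm:normal} applies to them too. For $\tau=1/2$ we have $d(\tau,p)\sim2(p-\tau)^2$ as $p\to\tau$, and therefore the bridge design has $\rho(p)\ge(1-o(1))\Gamma(p)$ as all the $p_i$ approach $1/2$. The price $R$ is caused by probabilities far from the threshold, and a normal approximation does not reveal it.
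\end{remark}

\section{A Related Problem}\label{sec:related}

Suppose now that the goal is to select the best of $K$ binary treatments, the best being unique. Define $\rho(p)$ through the probability of incorrect selection. Let $\Gamma(p)$ be the supremum of the rates of the fixed allocations that select the treatment with the largest sample proportion, and define the price as before.

For normal responses the smallest price in the selection problem is of order $\log K$ \citep{Audibert,Degenne}; see \citet{Khair} for sharp constants under a related normalization. \citet{Degenne} asked whether the same order holds for binary responses. The best known lower bound is $1+\sum_{j=3}^K(1+\sqrt{j-1})^{-2}$, which is of order $\log K$ \citep{Goldberger}. A simple version of the argument for Theorem \ref{thm:binary}, part II, shows that the true order is $K$.

\begin{theorem}\label{thm:select}
In the problem of selecting the best of $K$ binary treatments, every design has price at least $K-1$.
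\end{theorem}

The balanced design has price at most $K$ \citep{Degenne}. Hence, in the worst case relative to the Bahadur allocation, adaptation can improve on it by a factor of at most $K/(K-1)$. This extends to many treatments the case for balanced binary trials that \citet{Azriel} made for two. It does not contradict the logarithmic guarantees of elimination designs, which are stated in terms of squared differences between the means rather than in terms of $\Gamma$.

\section{Conclusions}\label{sec:conclusion}

We compared adaptive designs with the Bahadur allocation for classifying treatments against a threshold. For normal responses, not knowing the means costs nothing in the rate: the bridge design is strictly better than every fixed allocation at every parameter value. For binary responses the worst-case cost grows linearly with the number of treatments, and the sum design attains its exact value.

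Some questions remain. Theorem \ref{thm:normal} bounds the rate of the bridge design from below, and we do not claim that the bound is attained at every $\mu$ or that the design is admissible. The term of order $\sqrt{\log n}$ in its first part has not been optimized. The smallest price for other response distributions, and its exact value between $K-1$ and $K$ in the selection problem, are not determined here.

\appendix
\section{Appendix}

For $a,c>0$ define
\[
f(a,c)=\min_{0\le w\le1}\Big\{(1-w)a+\frac{w}{2-w}\,c\Big\},
\]
and let $H_j=\sum_{i\ne j}\Delta_i^{-2}$. Taking $w=0$ and $w=1$ shows that $f(a,c)\le\min(a,c)$.

\begin{lemma}\label{lem:f}
We have $0<H_*<H$, and $f(\Delta_j^2,1/H_j)\ge1/H_*$ for every $j$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:f}.}
With $s=2-w\in[1,2]$ the expression to be minimized is $as+2c/s-a-c$. Therefore
\begin{equation}\label{eq:f}
f(a,c)=\begin{cases}2\sqrt{2ac}-a-c&\text{if }1/2<a/c<2,\\ \min(a,c)&\text{otherwise.}\end{cases}
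\end{equation}

For $K=2$ this gives $f(\Delta_j^2,1/H_j)=1/H_*$ for both $j$. If $0<w<1$, the expression to be minimized exceeds $(1-w)^2a+w^2c\ge ac/(a+c)$. Its values at the endpoints are $a$ and $c$, which also exceed $ac/(a+c)$. Hence $1/H_*>1/H$.

For $K\ge3$ it is clear that $0<H_*<H$. Put $h=\Delta_j^{-2}$. Since $\min_i\Delta_i^{-2}$ is at most $h$ and at most $H_j/2$,
\[
H_*\ge\max(H_j,\;h+H_j/2).
\]
If $h\le H_j/2$ or $h\ge2H_j$, then $f(1/h,1/H_j)=1/\max(h,H_j)\ge1/H_*$. Otherwise $h=H_jt^2/2$ with $1<t<2$, and \eqref{eq:f} gives
\[
f(1/h,1/H_j)\,(h+H_j/2)=\frac{(4t-2-t^2)(1+t^2)}{2t^2}=1+\frac{(t-1)\{2+t(t-1)(2-t)\}}{2t^2}\ge1.\qquad\qed
\]

\medskip\noindent{\bf Proof of Lemma \ref{lem:path}.}
Changing the sign of $Y_{i,l}-\tau$ for all $l$ affects neither the assignments nor $b_i$. We may therefore assume that $\mu_i-\tau=\Delta_i>0$ for all $i$, so that $Z_i(k)=S_i(k)-k\Delta_i$, and that $S_j(N_j)\le0$ for some $j$. Put
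\[
\nu_j=\frac{N_j}{m},\qquad \nu_i=\frac{N_i-1}{m}\quad(i\ne j),\qquad x_i=\Delta_i\sqrt{m\nu_i}\quad(1\le i\le K).
\]
The $\nu_i$ are nonnegative and sum to $1$. Put also
\[
w=\sum_{i\ne j}\nu_i=1-\nu_j,\qquad q=\sum_{i\ne j}\nu_i^2\le w^2,\qquad z_i=(b_i-\beta)_+,\qquad B^2=\sum_{i\ne j}z_i^2,
\]
and write $\|z\|^2=z_j^2+B^2$. By Lemma \ref{lem:f} it suffices to prove that
\begin{equation}\label{eq:goal}
\sqrt{m\,f(\Delta_j^2,1/H_j)}\le\|z\|+2\beta.
\end{equation}
Since $S_j(N_j)\le0$, we have $x_j\le|Z_j(N_j)|/\sqrt{N_j}\le b_j$. If $w=0$, then $x_j=\Delta_j\sqrt m$ and \eqref{eq:goal} follows. Assume from now on that $w>0$.

Before each of the assignments $K+1,\ldots,n$, record the smallest of the $K$ indices. Let $r$ be the largest of the recorded numbers.

\smallskip\noindent\emph{Step 1: the treatments $i\ne j$.}
If $k=N_i-1\ge1$, then treatment $i$ had the smallest index when it received its last subject. Hence $|S_i(k)|\le r\sqrt{k(1-\nu_i)}$, and
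\[
x_i=\frac{S_i(k)-Z_i(k)}{\sqrt k}\le r\sqrt{1-\nu_i}+z_i+\beta.
\]
The resulting inequality is trivial if $N_i=1$, as then $x_i=0$. Multiply it by $\nu_i$ and sum over $i\ne j$. H\"older's inequality gives $w\le(\sum_{i\ne j}\nu_i^{3/2}\Delta_i)^{2/3}H_j^{1/3}$. The Cauchy--Schwarz inequality gives $\sum_{i\ne j}\nu_i\sqrt{1-\nu_i}\le\sqrt{w(w-q)}$ and $\sum_{i\ne j}\nu_iz_i\le\sqrt q\,B$. Thus
\begin{equation}\label{eq:others}
w^{3/2}\sqrt{m/H_j}\le r\sqrt{w(w-q)}+\sqrt q\,B+w\beta.
\end{equation}

\smallskip\noindent\emph{Step 2: the treatment $j$.}
We claim that
\begin{equation}\label{eq:wrong}
b_j^2\ge\min\big\{(x_j+r\sqrt w)^2,\;x_j^2+r^2\big\}.
\end{equation}
Let $k=N_j$ and write $S_j(k)=-y\sqrt k$, where $y\ge0$. Then $Z_j(k)^2/k=(x_j+y)^2$, which proves the claim if $y\ge r\sqrt w$.

Suppose that $y<r\sqrt w$. When $r$ was recorded, treatment $j$ had some number $u\le k$ of subjects, and its index was at least $r$. So $|S_j(u)|\ge r\sqrt{u(1-u/m)}$. The case $u=k$ would give $y\ge r\sqrt w$, and hence $u<k$. We use the identity
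\[
\frac{Z_j(u)^2}{u}+\frac{[Z_j(k)-Z_j(u)]^2}{k-u}=\frac{Z_j(k)^2}{k}+\frac{k}{u(k-u)}\Big\{S_j(u)-\frac uk S_j(k)\Big\}^2 .
\]
Let $t=\sqrt{u/(k-u)}$, and note that $k(1-u/m)/(k-u)=1+wt^2$. Then
\[
\sqrt{\frac{k}{u(k-u)}}\;\Big|S_j(u)-\frac uk S_j(k)\Big|\ge r\sqrt{1+wt^2}-yt\ge\sqrt{r^2-y^2/w}.
\]
The last step is the Cauchy--Schwarz inequality for the vectors $(\sqrt{r^2-y^2/w},\,y/\sqrt w)$ and $(1,\,t\sqrt w)$. It follows that
\[
b_j^2\ge(x_j+y)^2+r^2-y^2/w.
\]
Since $w\le1$, the right-hand side is concave in $y$. Its minimum over $[0,r\sqrt w]$ is therefore attained at an endpoint, and this proves \eqref{eq:wrong}.

\smallskip\noindent\emph{Step 3: the case $b_j\ge x_j+r\sqrt w$.}
Substituting $r\sqrt w\le z_j+\beta-x_j$ in \eqref{eq:others}, we obtain
\[
w^{3/2}\sqrt{m/H_j}+x_j\sqrt{w-q}\le z_j\sqrt{w-q}+\sqrt q\,B+\beta\sqrt{w-q}+w\beta\le\sqrt w\,(\|z\|+2\beta).
\]
As $w-q\ge w(1-w)$, we have $x_j\sqrt{w-q}\ge\sqrt{mw}\,(1-w)\Delta_j$. Hence
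\[
\sqrt m\,\big\{wH_j^{-1/2}+(1-w)\Delta_j\big\}\le\|z\|+2\beta,
\]
and \eqref{eq:goal} follows from $f(a,c)\le\min(a,c)$.

\smallskip\noindent\emph{Step 4: the case $b_j^2\ge x_j^2+r^2$.}
We have $w(w-q)+q=w^2+q(1-w)\le w^2(2-w)$. By the Cauchy--Schwarz inequality, the right-hand side of \eqref{eq:others} is at most $w\sqrt{2-w}\,\big(\sqrt{r^2+B^2}+\beta\big)$. Therefore
\[
\sqrt{\frac{mw}{(2-w)H_j}}\le\sqrt{r^2+B^2}+\beta.
\]
Recall that $x_j^2=m(1-w)\Delta_j^2$. Two applications of the triangle inequality now give
\[
\Big\{m(1-w)\Delta_j^2+\frac{mw}{(2-w)H_j}\Big\}^{1/2}\le\sqrt{x_j^2+r^2+B^2}+\beta\le\sqrt{b_j^2+B^2}+\beta\le\|z\|+2\beta,
\]
which implies \eqref{eq:goal}. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:normal}.}
Suppose that $Ee^{tU}\le e^{t^2/2}$ for all $t$, and let $G$ be an independent standard normal variable. For $0\le\theta<1$,
\[
Ee^{\theta U^2/2}=Ee^{\sqrt\theta\,GU}\le Ee^{\theta G^2/2}=(1-\theta)^{-1/2}.
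\]
Each of the at most $n^2$ expressions in \eqref{eq:b} is the sum of the squares of two independent variables of this kind. Hence $Ee^{\theta b_i^2/2}\le n^2/(1-\theta)$. Markov's inequality with $\theta=1-2/x^2$ yields
\[
P(b_i\ge x)\le\tfrac e2\,n^2x^2e^{-x^2/2},\qquad x\ge\sqrt2.
\]
Take $\beta^2=2\log(3Kn^2)$, which exceeds $7$, and let $z_i=(b_i-\beta)_+$. Then
\begin{align*}
Ee^{z_i^2/2}&=1+\int_0^\infty ye^{y^2/2}P(b_i>\beta+y)\,dy
\le1+\frac{e}{6K}\int_0^\infty y(\beta+y)^2e^{-\beta y}\,dy\\
&=1+\frac{e}{6K}\Big(1+\frac4{\beta^2}+\frac6{\beta^4}\Big)\le1+\frac1K .
\end{align*}
The variables $z_i$ are independent, because $z_i$ is a function of $Y_{i,1},\ldots,Y_{i,n}$ alone. Consequently $Ee^{\|z\|^2/2}\le e$, and $P(\|z\|\ge y)\le e^{1-y^2/2}$ for $y\ge0$. Part I follows from Lemma \ref{lem:path}. Part II follows by letting $n\to\infty$ and using $H_*<H$. \qed

\medskip
The upper bounds for normal responses use a standard change of measure (cf.\ \citealp{Kaufmann}), in a form that allows the means to change during the trial. Let $a_t$ and $Y_t$ be the treatment and the response of subject $t$.

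\begin{lemma}\label{lem:change}
Fix a design and a vector $\mu$ of normal means. For each $n$ let $Q_n$ be a distribution of the trial under which, given the past and $a_t$, the response $Y_t$ is $N(\lambda_t,1)$. Here $\lambda_t$ is a function of the past and of $a_t$, bounded uniformly in $t$ and $n$. Let $c,c'\ge0$ and $\pi>0$. Suppose that for infinitely many $n$ there is an event $E_n$, with $Q_n(E_n)\ge\pi$, on which the declarations are wrong for $\mu$ and
\begin{equation}\label{eq:cost}
\sum_{t=1}^n(\lambda_t-\mu_{a_t})^2\le2cn+c'.
\end{equation}
Then $\rho(\mu)\le c$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:change}.}
The log likelihood ratio of $Q_n$ to $P_\mu$ is
\[
\sum_t(\lambda_t-\mu_{a_t})(Y_t-\lambda_t)+\frac12\sum_t(\lambda_t-\mu_{a_t})^2.
\]
Under $Q_n$ the first sum is a martingale with variance $O(n)$, so it is at most $n^{3/4}$ with probability tending to $1$. Hence $P_\mu(E_n)\ge(\pi-o(1))\exp(-cn-c'/2-n^{3/4})$ along the given values of $n$. \qed

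\medskip
We shall often cover the sample space by a fixed number of events, each attached to a parameter value. One of these events has $Q_n$-probability bounded away from zero for infinitely many $n$, and the lemma then applies to the corresponding parameter. We refer to the sum in \eqref{eq:cost} as the \emph{cost}. In the next proofs, up to and including that of Remark \ref{rem:apt}, we take $\tau=0$.

\medskip\noindent{\bf Proof of Theorem \ref{thm:limits} part I.}
Let $\mu^\pm=(\pm1,M,\ldots,M)$ with $M>0$, and let $Q_n$ correspond to the means $(0,M,\ldots,M)$. The declaration about treatment $1$ is wrong for one of $\mu^\pm$, and the cost is at most $n$ for both. Thus one of them has rate at most $1/2$. Since $\Gamma(\mu^\pm)\to1/2$ as $M\to\infty$, the price is at least $1$. The remaining assertion follows from Theorem \ref{thm:normal}.

\medskip\noindent{\bf Proof of part II.}
Let $\mu^0=(1,\ldots,1)$, let $\mu^k$ be obtained from $\mu^0$ by replacing coordinate $k$ by $-v$, and take $Q_n=P_{\mu^0}$. If some treatment is declared below the threshold, the declarations are wrong for $\mu^0$, at cost $0$. Otherwise they are wrong for $\mu^k$, where $k$ is a treatment with $N_k\le n/K$, at cost at most $(1+v)^2n/K$. So either $\rho(\mu^0)=0$, or $\rho(\mu^k)\le(1+v)^2/(2K)$ for some $k$. Since $v^{-2}=(K-1)v$, we have $\Gamma(\mu^k)=1/\{2(K-1)(1+v)\}$, and the assertion follows.

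\medskip\noindent{\bf Proof of part III.}
Obtain $\lambda$ from $\mu$ by moving a mean that is closest to the threshold to the opposite side, at distance $\varepsilon$, and take $Q_n=P_\lambda$. A consistent design is correct for $\lambda$, and hence wrong for $\mu$, with $Q_n$-probability tending to $1$. The cost is at most $n(\Delta_{\min}+\varepsilon)^2$. Letting $\varepsilon\to0$ gives $\rho(\mu)\le\Delta_{\min}^2/2$.

Conversely, let $s$ be the vector of signs of $\mu$, let $0<\varepsilon<1/K$, and consider the following design. First assign $\lceil\varepsilon n\rceil$ subjects to each treatment. If the signs of the sample means agree with $s$, report $s$, whatever is observed later. Otherwise assign all the remaining subjects to the first treatment $k$ whose sign disagrees. Report $s$ if the mean of all the responses to $k$ has sign $s_k$, and report the signs from the first stage if it does not.

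At any parameter value, an error requires a wrong sign in one of $2K$ sample means, each based on a nonrandom number of responses that is at least $\varepsilon n$. So the rate is positive everywhere. At $\mu$, an error requires a wrong sign in the mean of the first $n-(K-1)\lceil\varepsilon n\rceil$ responses to some treatment. Hence $\rho(\mu)\ge\{1-(K-1)\varepsilon\}\Delta_{\min}^2/2$.

\medskip\noindent{\bf Proof of part IV.}
Let $\mu^0=(1,\ldots,1)$, and now obtain $\mu^k$ by replacing coordinate $k$ by $-1$. Put $\delta=(K-1)/(K+1)$ and $n_1=\lfloor Kn/(K+1)\rfloor$. Let $k$ be the first treatment with the fewest subjects among the first $n_1$. Define $Q_n$ by $\lambda_t=-\delta$ if $t>n_1$ and $a_t=k$, and $\lambda_t=\delta$ otherwise.

The declaration about $k$ is wrong either for $\mu^0$ or for $\mu^k$. For both, every term of the cost is $(1-\delta)^2$ or $(1+\delta)^2$. The larger value occurs at most $n-n_1\le n/(K+1)+1$ times for $\mu^0$, and at most $n_1/K\le n/(K+1)$ times for $\mu^k$. In either case the cost is at most
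\[
n\,\frac{(1+\delta)^2+K(1-\delta)^2}{K+1}+4=\frac{4Kn}{(K+1)^2}+4.
\]
Apply Lemma \ref{lem:change} to the $2K$ events determined by $k$ and the declaration about it. \qed

\medskip\noindent{\bf Proof of Remark \ref{rem:apt}.}
Let $\mu=(1,\Delta,\ldots,\Delta)$ and $\lambda=(1/2,-M,\Delta,\ldots,\Delta)$, where $\Delta,M>0$, and take $Q_n=P_\lambda$. The assignments of APT do not depend on $n$. Under $\lambda$, the index of a treatment with $k$ subjects is almost surely asymptotic to $|\lambda_i|\sqrt k$. Every $N_i$ therefore tends to infinity, since otherwise a treatment with a fixed index would be passed over for one whose index diverges.

Comparing the indices of treatments $1$ and $2$ at the last assignment to treatment $2$ gives $\limsup N_2/N_1\le1/(4M^2)$ almost surely. Thus, with $Q_n$-probability tending to $1$, treatment $2$ is declared below the threshold and the cost is at most $n\{1/4+(M+\Delta)^2/(4M^2)+\varepsilon\}$, for any fixed $\varepsilon>0$. Lemma \ref{lem:change}, with $\varepsilon\to0$ and $M\to\infty$, gives $\rho(\mu)\le1/4$. Finally, $\Gamma(\mu)\to1/2$ as $\Delta\to\infty$. \qed

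\medskip\noindent{\bf Proof of Lemma \ref{lem:balance}.}
Replacing $\tau$ by $1-\tau$ replaces $A(\theta)$ by $A(-\theta)$, so we may assume that $\tau\le1/2$. For $x>0$,
\[
e^{A(x)}-e^{A(-x)}=2\tau(1-\tau)\Big\{\frac{\sinh((1-\tau)x)}{1-\tau}-\frac{\sinh(\tau x)}{\tau}\Big\}\ge0
\]
and
\[
e^{A(-(1-\tau)x)}-e^{A(\tau x)}=\tau(1-\tau)e^{\tau(1-\tau)x}\Big\{\frac{1-e^{-\tau x}}{\tau}-\frac{1-e^{-(1-\tau)x}}{1-\tau}\Big\}\ge0,
\]
because $\sinh(ax)/a$ increases and $(1-e^{-ax})/a$ decreases in $a>0$. Both $A(x)$ and $A(-x)$ are strictly increasing in $x>0$. The first inequality, with $x=\phi_-$, therefore gives $\phi_+\le\phi_-$. The second, with $x=\phi_+/\tau$, gives $\phi_-\le(1-\tau)\phi_+/\tau$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:binary} part I.}
The function $A$ is strictly convex, $A(0)=A'(0)=0$, and $A(\theta)\to\infty$ as $|\theta|\to\infty$. Let $\theta(p)=\log\frac{p}{1-p}-\log\frac{\tau}{1-\tau}$. For a binary response $Y$ with success probability $p$, direct calculation shows that
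\begin{equation}\label{eq:tilt}
d(\tau,p)=A(\theta(p)),\qquad \log E_pe^{t(Y-\tau)}=A(\theta(p)+t)-A(\theta(p)).
\end{equation}
Put $\kappa=D/R<D$. Define positive numbers $\theta_\pm$, $\phi_\pm$, $\eta_\pm$ and $g$ by
\[
A(\pm\theta_\pm)=D,\qquad A(\pm\phi_\pm)=D-\kappa,\qquad \eta_\pm=\theta_\pm-\phi_\pm,\qquad g=\phi_++\phi_-.
\]
By convexity, $A(\pm(1-1/R)\theta_\pm)\le D-\kappa$, so that $\phi_\pm\ge(1-1/R)\theta_\pm$. Together with Lemma \ref{lem:balance} this gives
\begin{equation}\label{eq:eta}
\eta_\pm\le\frac{\phi_\pm}{R-1}\le\frac{\bar\tau g}{R-1}=\frac{g}{K-1}.
\end{equation}

Let $s_i$ be the sign of $p_i-\tau$, and let $\eta_i$ be $\eta_+$ or $\eta_-$ according to this sign. We claim that
\begin{equation}\label{eq:mgf}
E\exp\{-\eta s_i(Y_{i,1}-\tau)\}\le e^{-\kappa}\qquad\text{for }\eta=\eta_i\text{ and for }\eta=\eta_i+g.
\end{equation}
If $p_i>\tau$, then $\theta(p_i)\ge\theta_+$, and the left-hand side decreases in $p_i$. By \eqref{eq:tilt} it is at most $\exp\{A(\theta_+-\eta)-D\}$. For the two values of $\eta$, the argument $\theta_+-\eta$ equals $\phi_+$ and $-\phi_-$, which proves \eqref{eq:mgf}. The case $p_i<\tau$ is symmetric.

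Let $X_i(t)$ be the sum of $s_i(Y_l-\tau)$ over the subjects $l\le t$ who were assigned to treatment $i$. For a treatment $j$ and a nonrandom time $u\in\{0,\ldots,n-1\}$, define
\begin{align*}
L_{j,u}&=n\kappa-\sum_i\eta_iX_i(n)-gX_j(u),\\
L'_{j,u}&=n\kappa-\sum_i\eta_iX_i(n)-g\{X_j(n)-X_j(u)\}.
\end{align*}
Each of these is a sum over $t=1,\ldots,n$ of terms $\kappa-\eta s_{a_t}(Y_t-\tau)$, in which $\eta\in\{\eta_{a_t},\eta_{a_t}+g\}$ is determined by $t$ and $a_t$. By \eqref{eq:mgf} and successive conditioning, $Ee^{L_{j,u}}\le1$ and $Ee^{L'_{j,u}}\le1$.

Suppose that an error occurs, so that $X_j(n)\le0$ for some $j$. Let
\[
r=\max_{0\le t\le n-1}\min_i|X_i(t)|,
\]
and let $u$ be a time at which the maximum is attained. A treatment receives a subject only when $|X_i|\le r$, and one response changes $X_i$ by less than $1$. Hence $X_i(n)\le r+1$ for all $i$, and \eqref{eq:eta} yields
\[
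\sum_i\eta_iX_i(n)\le\sum_{i\ne j}\eta_i(r+1)\le g(r+1).
\]
Moreover, $|X_j(u)|\ge r$. If $X_j(u)\le-r$, then $L_{j,u}\ge n\kappa-g$. If $X_j(u)\ge r$, then $L'_{j,u}\ge n\kappa-g$. So on the event of an error at least one of the $2Kn$ variables $L_{j,u}$, $L'_{j,u}$ is at least $n\kappa-g$. Markov's inequality gives the stated bound, and $D>\Gamma(p)$ because $K\ge2$.

\medskip\noindent{\bf Proof of part II.}
By exchanging successes and failures we may assume that $\tau\ge1/2$, so that $R=K\tau+1-\tau$. Let $\ell$ be large, and put $\delta=e^{-\ell}$ and $\varepsilon=e^{-\ell^2}$. Let $p^{k,-}$ and $p^{k,+}$ have coordinate $k$ equal to $\delta$ and $1-\delta$, respectively, and all other coordinates equal to $1-\varepsilon$.

Fix the value of the auxiliary randomization of the design, and present the design with the following responses. The first $n_1=\lfloor nK\tau/R\rfloor$ responses are successes. Let $k$ be the first treatment with the fewest subjects at that time; it has at most $n\tau/R$ of them. From then on, treatment $k$ gives failures and all the others give successes.

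If $k$ is finally declared above the threshold, this is an error for $p^{k,-}$. Under $p^{k,-}$ the responses described have probability at least
\[
\delta^{\,n\tau/R}(1-\delta)^n(1-\varepsilon)^n.
\]
If $k$ is declared below the threshold, this is an error for $p^{k,+}$. Since $n-n_1\le n(1-\tau)/R+1$, under $p^{k,+}$ the responses have probability at least
\[
\delta^{\,n(1-\tau)/R+1}(1-\delta)^n(1-\varepsilon)^n.
\]
There are $2K$ possibilities for $k$ and the declaration about it. One of them has probability at least $1/(2K)$, with respect to the randomization, for infinitely many $n$. Hence, for some $k$,
\[
\rho(p^{k,-})\le\frac{\tau\ell}{R}+c\qquad\text{or}\qquad\rho(p^{k,+})\le\frac{(1-\tau)\ell}{R}+c,
\]
where $c=-\log\{(1-\delta)(1-\varepsilon)\}$.

As $\ell\to\infty$ we have $c\to0$, $d(\tau,\delta)\sim\tau\ell$, $d(\tau,1-\delta)\sim(1-\tau)\ell$ and $d(\tau,1-\varepsilon)\sim(1-\tau)\ell^2$. Therefore $\Gamma(p^{k,-})\sim\tau\ell$ and $\Gamma(p^{k,+})\sim(1-\tau)\ell$, and the price is at least $R$. \qed

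\medskip\noindent{\bf Proof of Theorem \ref{thm:select}.}
Let $p^k$ have coordinate $k$ equal to $1/2$ and all other coordinates equal to $\varepsilon<1/2$. Fix the auxiliary randomization and let all the responses be failures. Among the $K-1$ treatments that are not selected, some treatment $k$ has at most $n/(K-1)$ subjects. The selection is wrong for $p^k$, and under $p^k$ these responses have probability at least $2^{-n/(K-1)}(1-\varepsilon)^n$. As in the preceding proof, it follows that for some $k$
\[
\rho(p^k)\le\frac{\log2}{K-1}-\log(1-\varepsilon).
\]

To bound $\Gamma(p^k)$ from below, give treatment $k$ a fraction $\nu\in(0,1)$ and each of the others a fraction $\nu'=(1-\nu)/(K-1)$. Apply Chernoff's bound to each difference of sample proportions, as in Theorem 2 of \citet{Azriel}. For every $t>0$ this gives
\[
\Gamma(p^k)\ge-\nu'\log\big(1-\varepsilon+\varepsilon e^{t/\nu'}\big)-\nu\log\big(\tfrac12+\tfrac12e^{-t/\nu}\big).
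\]
Letting $\varepsilon\to0$, then $t\to\infty$, and then $\nu\to1$, we obtain $\liminf_{\varepsilon\to0}\Gamma(p^k)\ge\log2$. The price is therefore at least $K-1$. \qed

\begin{thebibliography}{99}\small

\bibitem[Audibert et~al.(2010)]{Audibert}
Audibert, J.-Y., Bubeck, S. and Munos, R. (2010). Best arm identification in multi-armed bandits. \emph{Conference on Learning Theory}.

\bibitem[Azriel et~al.(2011)]{Azriel}
Azriel, D., Mandel, M. and Rinott, Y. (2011). Are adaptive allocation designs beneficial for improving power in binary response trials? arXiv:1102.4915.

\bibitem[Berlekamp(1964)]{Berlekamp}
Berlekamp, E. R. (1964). \emph{Block Coding with Noiseless Feedback}. Ph.D. thesis, MIT.

\bibitem[Carpentier and Locatelli(2016)]{Carpentier}
Carpentier, A. and Locatelli, A. (2016). Tight (lower) bounds for the fixed budget best arm identification bandit problem. \emph{Conference on Learning Theory}.

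\bibitem[Degenne(2023)]{Degenne}
Degenne, R. (2023). On the existence of a complexity in fixed budget bandit identification. \emph{Conference on Learning Theory}, PMLR 195, 1131--1154.

\bibitem[Glynn and Juneja(2004)]{Glynn}
Glynn, P. and Juneja, S. (2004). A large deviations perspective on ordinal optimization. \emph{Winter Simulation Conference}.

\bibitem[Goldberger(2026)]{Goldberger}
Goldberger, M. (2026). Fundamental limitations of fixed-budget best-arm identification. arXiv:2607.11635.

\bibitem[Kaufmann et~al.(2016)]{Kaufmann}
Kaufmann, E., Capp\'e, O. and Garivier, A. (2016). On the complexity of best-arm identification in multi-armed bandit models. \emph{Journal of Machine Learning Research} 17, 1--42.

\bibitem[Khair and Komiyama(2026)]{Khair}
Khair, M. and Komiyama, J. (2026). Rethinking successive rejects algorithms. arXiv:2610.22051.

\bibitem[Li and Wan(2026)]{LiWan}
Li, Z. and Wan, Y. (2026). Large deviations in ranking and selection: limits and value of targeting rate-optimal sample allocations. arXiv:2611.41669.

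\bibitem[Locatelli et~al.(2016)]{Locatelli}
Locatelli, A., Gutzeit, M. and Carpentier, A. (2016). An optimal algorithm for the thresholding bandit problem. \emph{International Conference on Machine Learning}.

\bibitem[Ouhamma et~al.(2021)]{Ouhamma}
Ouhamma, R., Degenne, R., Gaillard, P. and Perchet, V. (2021). Online sign identification: minimization of the number of errors in thresholding bandits. \emph{Advances in Neural Information Processing Systems} 34.

\bibitem[Qin(2022)]{Qin}
Qin, C. (2022). Open problem: optimal best arm identification with fixed budget. \emph{Conference on Learning Theory}.

\bibitem[Szechtman and Y\"ucesan(2008)]{Szechtman}
Szechtman, R. and Y\"ucesan, E. (2008). A new perspective on feasibility determination. \emph{Winter Simulation Conference}.

\end{thebibliography}

\end{document}
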